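\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,paralist}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\cW{\mathcal{W}}
\def\ip#1#2{\langle #1,#2\rangle}

\title{Implicit Regularizers Exist Only for Time-Warped Mirror Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in the local theory, which reparametrized linear models have an implicit regularizer, that is, a data-independent function that gradient flow minimizes among all solutions of an underdetermined least squares problem.
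For a smooth model with finitely many parameters and at least three features, we show that three properties are equivalent: a nontrivial regularizer exists at every initialization; repeating one of two training samples does not change the learned predictor; the training dynamics is a mirror flow after a change of time.
No regularity of the regularizer is assumed.
For an analytic model, a finite Lie bracket test decides whether these properties hold.
If they fail, then at almost every initialization every regularizer is constant on a punctured neighborhood of the initial predictor.
This is the case for circular convolutional linear networks, and for fully connected linear networks whose first hidden layer has more than one neuron.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background and Motivation}
Suppose that a linear predictor $w\in\R^d$ is written as a function $w=G(\theta)$ of some parameters, as in a linear neural network, and that $\theta$ is trained by gradient flow on $\frac12|XG(\theta)-y|^2$.
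When $Xw=y$ has many solutions, the flow selects one of them, $w_\infty$.
The usual way to describe this selection is to find an {\em implicit regularizer}: a function $R$, which may depend on the model and the initialization but not on the data, such that
\begin{equation}\label{eq:bias}
 w_\infty\in\operatorname{argmin}\{R(w)\mid Xw=y\}.
\end{equation}
Such functions are known for diagonal networks and a few related models~\cite{Wo2020,AmWa2020,YuKrMo2021,Az2021,LiWaLeAr2022,Ku2024}.
Azulay et al.~\cite[Section~1]{Az2021} state as an open question when a description of the form \eqref{eq:bias} is possible, and what form it takes; see also Vega et al.~\cite[Section~1]{Ve2026}.
This paper answers the question for data whose solution set is close to the initial predictor.
Since any $R$ satisfying \eqref{eq:bias} must in particular handle such data, our nonexistence results also apply to the unrestricted problem.

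\subsection{Constructions vs.~Obstructions}
The standard construction of $R$ writes the dynamics of $w$ as a mirror flow, $\frac{d}{dt}\nabla\varphi(w)=X^T(y-Xw)$.
Then \eqref{eq:bias} holds for the Bregman divergence of $\varphi$ (Gunasekar et al.~\cite{GuLeSoSr2018a}).
Li et al.~\cite{LiWaLeAr2022} gave a sufficient condition and a necessary condition for such a representation, both in terms of Lie brackets.
However, its failure does not rule out a regularizer.
A single linear neuron does not follow a mirror flow, but Azulay et al.~\cite{Az2021} found that it satisfies
\begin{equation}\label{eq:warp}
 \frac{d}{dt}\nabla\varphi(w)=f\,X^T(y-Xw)
\end{equation}
with a scalar $f>0$, and this is enough for \eqref{eq:bias}.
These {\em time-warped mirror flows} were studied further in \cite{Ku2024,Ve2026}.
One may wonder whether there are other mechanisms, since \eqref{eq:bias} constrains only the endpoints of trajectories.
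It does not even ask that $w$ obey a closed equation, a property studied by Marcotte et al.~\cite{MaPeGr2025} and Tao~\cite{Ta2026}.

The known obstructions to \eqref{eq:bias} concern particular models or particular classes of functions.
Razin and Cohen~\cite{RaCo2020} exclude norms for matrix factorization, Vardi and Shamir~\cite{VaSh2021} exclude all nontrivial functions for a ReLU neuron, and Zhang et al.~\cite{Zh2022} construct further nonlinear examples.

\subsection{Main Results}
We prove that there is no other mechanism.
For $d\ge3$, a model has nontrivial regularizers at all initializations if and only if it is a time-warped mirror flow (Theorem~\ref{thm:main}).
The hypothesis involves only the limits of the flow, only the square loss, and only data sets with at most two distinct samples.
For analytic models we obtain a dichotomy (Theorem~\ref{thm:dichotomy}) and a finite test that decides it (Proposition~\ref{prop:test}).

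The proof first recovers from the limits a covector field that depends on the initialization.
After division by a multiplier, this field becomes the differential of a function $D$ that solves a system of Hamilton--Jacobi type.
The system still admits solutions that do not come from mirror flows, and these do occur for models with infinitely many parameters.
The main step is an algebraic rigidity argument that excludes them in finite dimensions.

Some of our tools have close precedents.
The cycles of inequalities in Section~\ref{sec:coherence} are revealed preference arguments in the manner of Houthakker~\cite{Ho1950}; see also \cite{VaSh2021}.
Building a divergence from an inverse exponential map and a Gauss lemma is a method of information geometry~\cite{HeKo2000,AyAm2015}.
The use of a multiplier that both changes time and turns a one-form into the differential of a Hamilton--Jacobi solution comes from nonholonomic mechanics (Chaplygin~\cite{Ch2008}, Ohsawa et al.~\cite{OhFeBlZe2011}).
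We also mention the axiomatic characterization of Bregman projections by Csisz\'ar~\cite{Cs1991}; its locality and transitivity axioms are not assumed here.

\subsection{Outline}
Section~\ref{sec:setting} gives the definitions and the two theorems.
Section~\ref{sec:coherence} reduces the hypotheses to one geometric property, and Section~\ref{sec:HJ} derives the Hamilton--Jacobi system from it.
Section~\ref{sec:rigidity} proves rigidity and Theorem~\ref{thm:main}.
We treat analytic models in Section~\ref{sec:analytic} and examples in Section~\ref{sec:examples}.

\section{Reparametrized Linear Models}\label{sec:setting}
\subsection{Gradient Flow}
A {\em model} is a finite-dimensional smooth Riemannian manifold $M$ with a smooth submersion $G:M\to\R^d$.
It is {\em analytic} if $M$, the metric, and $G$ are real analytic.
For $a\in\R^d$, define a vector field $V_a$ on $M$ and a matrix $K(\theta)$ by
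\[
 V_a:=\operatorname{grad}\ip{a}{G},\qquad V_aG=Ka .
\]
We write $V_i:=V_{e_i}$, and $\exp(V_a)$ for the time-one flow.
The matrix $K$ is the Gram matrix of $V_1,\dots,V_d$, so it is symmetric and positive definite.
A {\em training path} is a solution of $\dot\theta=V_{u(t)}(\theta)$ with $u$ piecewise continuous.

Given data $(X,y)$, let $A$ be the row space of $X$ and $E:=\{w\mid Xw=y\}$.
We assume that $E$ is nonempty, so that it is a translate of $A^\perp$.
The gradient flow is the training path with
\[
 u=X^T(y-XG(\theta))\in A .
\]
We denote by $w_\infty=w_\infty(\theta;X,y)$ the limit of $G$ along the flow starting at $\theta$, when it exists.

We call the data {\em elementary} if $X$ is one of
\[
 a^T,\qquad (a,\ b)^T,\qquad (\sqrt2\,a,\ b)^T,\qquad\text{with $a,b$ orthonormal.}
\]
The third case has the same loss as two orthonormal samples of which the first is listed twice.
The following standard fact is proved in Appendix~\ref{app}.

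\begin{lemma}\label{lem:conv}
Let $U_0$ be a neighborhood of $\theta_0\in M$, and let $X$ range over a compact set of matrices of full row rank.
There exist a neighborhood $U$ of $\theta_0$ and $\varepsilon>0$ such that, if $\theta\in U$ and $\operatorname{dist}(G(\theta),E)<\varepsilon$, then the flow from $\theta$ stays in $U_0$ and converges to a point of $U_0\cap G^{-1}(E)$.
Moreover, $\int_0^\infty|u|\,dt=O(\operatorname{dist}(G(\theta),E))$ uniformly, and $w_\infty$ is smooth in $(\theta,X,y)$.
It is analytic if the model is.
\end{lemma}

\subsection{Regularizers and Time-Warped Mirror Flows}
\begin{definition}
A {\em regularizer at $\theta$ of radius $\varepsilon$} is a function $R:B\to\R$, where $B$ is the open ball of radius $\varepsilon$ about $G(\theta)$, with the following property: for all elementary data such that $w_\infty(\theta;X,y)$ exists and lies in $E\cap B$, this point minimizes $R$ on $E\cap B$.
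We call $R$ {\em nontrivial} if it is not constant on any nonempty open set.
\end{definition}

We do not require $R$ to be convex, continuous, or measurable, and minimizers need not be unique.

\begin{definition}\label{def:warp}
A model is a {\em time-warped mirror flow} if each point of $M$ has a neighborhood $U$, and there is a ball $\cW\supset G(U)$, with the following property.
For every $\theta\in U$ there exists a smooth $\varphi:\cW\to\R$ with positive definite Hessian such that, along every training path in $U$ that starts at $\theta$,
\begin{equation}\label{eq:conf}
 \nabla^2\varphi(G(\theta(t)))\,K(\theta(t))=f(t)\,I\qquad\text{for some }f(t)>0 .
\end{equation}
\end{definition}

Eq.~\eqref{eq:conf} gives $\frac{d}{dt}\nabla\varphi(G)=fu$, which is Eq.~\eqref{eq:warp} in the case of the gradient flow.

\begin{theorem}[Characterization of Models with Regularizers]\label{thm:main}
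For a model with $d\ge3$, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item Each point of $M$ has a neighborhood $U$ and an $\varepsilon>0$ such that there is a nontrivial regularizer of radius $\varepsilon$ at every $\theta\in U$.
\item Each point of $M$ has a neighborhood $U$ and an $\varepsilon>0$ such that, for every $\theta\in U$ and every pair of orthonormal samples with $\operatorname{dist}(G(\theta),E)<\varepsilon$, listing one sample twice does not change $w_\infty$.
\item The model is a time-warped mirror flow.
\end{enumerate}
In this case, a regularizer at $\theta$ is given by the Bregman divergence
\begin{equation}\label{eq:Bregman}
 R(w)=\varphi(w)-\varphi(G(\theta))-\ip{\nabla\varphi(G(\theta))}{w-G(\theta)} .
\end{equation}
\end{theorem}

\begin{theorem}[Dichotomy for Analytic Models]\label{thm:dichotomy}
For a connected analytic model with $d\ge3$, exactly one of the following holds.
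\begin{enumerate}[\rm(i)]
\item The model is a time-warped mirror flow.
\item For every $\theta$ outside a closed set of measure zero, every regularizer at $\theta$, of any radius, is constant on a punctured neighborhood of $G(\theta)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:sub}
A submanifold of $M$ to which all $V_a$ are tangent is again a model, with the induced metric and the same fields $V_a$.
So the theorems also apply to special families of initializations, such as balanced ones.
Taking $G=\mathrm{id}$, they apply to the Riemannian gradient flows of \cite{GuWoSr2021}.
\end{remark}

\section{From Limit Points to Coherence}\label{sec:coherence}
From now on $d\ge3$.
We work near a point $\theta_0$, with a neighborhood $U$ of $\theta_0$ and a ball $\cW\supset G(U)$ centered at $G(\theta_0)$.
We shrink both finitely many times without renaming them.
The short auxiliary curves used below then stay in the previous, larger sets.

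\subsection{The Inverse Exponential Map}
The map $q\mapsto G(\exp(V_q)\theta)$ has derivative $K(\theta)$ at $q=0$.
Let $p(\theta,\cdot)$ be its local inverse.
Then $p$ is smooth on $U\times\cW$, and
\begin{equation}\label{eq:p}
 G(\exp(V_{p(\theta,w)})\theta)=w,\qquad p(\theta,G(\theta))=0,\qquad \partial_wp(\theta,G(\theta))=K(\theta)^{-1}.
\end{equation}
After shrinking, there are constants $0<c\le C$ such that
\begin{equation}\label{eq:mono}
 \ip{p(\theta,w)-p(\theta,w')}{w-w'}\ge c|w-w'|^2,\qquad |p(\theta,w)|\le C|w-G(\theta)| .
\end{equation}
We always take $\varepsilon$ so small that Lemma~\ref{lem:conv} applies to elementary data, and that $\cW$ contains the limits $w_\infty$ and the $\varepsilon$-balls about the points $G(\theta)$.

\begin{definition}
A point $\theta$ is {\em $\varepsilon$-coherent} if $p(\theta,w_\infty)\in A$ for all elementary data with $\operatorname{dist}(G(\theta),E)<\varepsilon$.
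The model is {\em coherent} if each point has a neighborhood consisting of $\varepsilon$-coherent points, with a common $\varepsilon>0$.
\end{definition}

For a single sample $a$, the flow moves along an integral curve of $V_a$, so $p(\theta,w_\infty)\in A$ always holds.
By Eq.~\eqref{eq:mono}, at most one point $w\in E\cap\cW$ satisfies $p(\theta,w)\in A$.
Hence, for elementary $X$, if $X$ has one row or $\theta$ is $\varepsilon$-coherent, then
\begin{equation}\label{eq:hit}
 |w-G(\theta)|<\varepsilon\ \text{ and }\ p(\theta,w)\in A
 \quad\Longrightarrow\quad w_\infty(\theta;X,Xw)=w .
\end{equation}

\subsection{Consequences of the Hypotheses}
In the next lemma we fix $\theta\in U$, translate so that $G(\theta)=0$, and write $p(w)=p(\theta,w)$ and $B_\delta=\{|w|<\delta\}$.

\begin{lemma}\label{lem:half}
Let $R$ be a regularizer at $\theta$ of radius $\varepsilon$, and let $\delta:=c\varepsilon/(4C)$.
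If $w,w'\in B_\delta$, $w\ne0$, and $\ip{p(w)}{w'-w}\ge0$, then $R(w)\le R(w')$.
\end{lemma}

\begin{proof}
For $z\in B_\varepsilon\setminus\{0\}$, let $H_z$ be the hyperplane through $z$ orthogonal to $p(z)$.
It misses $0$ by Eq.~\eqref{eq:mono}.
By Eq.~\eqref{eq:hit}, the single sample with solution set $H_z$ has limit $z$, and so $z$ minimizes $R$ on $H_z\cap B_\varepsilon$.

Move $z$ from $w$ along a ray in $H_w$ until $|z|=\varepsilon/2$.
The quantity $\ip{p(z)}{w'-z}$ is nonnegative at the start, and at the end it is at most $|z|(C\delta-c|z|)<0$.
It therefore vanishes at some $z$ on the way.
Then $z\in H_w$ and $w'\in H_z$, and so $R(w)\le R(z)\le R(w')$.
\end{proof}

\begin{proposition}\label{prop:coh}
Each of the conditions {\rm(a)} and {\rm(b)} implies that the model is coherent.
\end{proposition}

\begin{proof}
Assume (a), and use the notation of Lemma~\ref{lem:half}.
By Lemma~\ref{lem:conv}, we have $w_\infty\in B_\delta$ whenever $E$ is close enough to $G(\theta)$, uniformly in $\theta$.
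Suppose that $p(w_\infty)\notin A$.
Then there is a small $v\in A^\perp$ such that the segment from $w_\infty$ to $w_\infty+v$ lies in $B_\delta\setminus\{0\}$ and $\ip{p}{v}<0$ on it.
For all $z$ near $w_\infty+v/2$, we obtain
\[
 R(w_\infty)\le R(w_\infty+v)\le R(z)\le R(w_\infty).
\]
The first inequality holds because $w_\infty+v\in E$, and the other two follow from Lemma~\ref{lem:half}.
So $R$ is constant on an open set, which is a contradiction.

Now assume (b).
Fix $E$ of codimension two close to $G(\theta_0)$, and let $\rho(\theta)\in A$ be the vector from $G(\theta)$ to the nearest point of $E$.
For an orthonormal basis $a,b$ of $A$, the gradient flow has
\begin{equation}\label{eq:two}
 u=\rho,\qquad\text{or}\qquad u=\rho+\ip{a}{\rho}a\quad\text{if $a$ is listed twice.}
\end{equation}
By (b), all these flows have the same limit $\Pi(\theta)\in E$.
The smooth map $\Pi$ is constant along each of them, and so $\ip{a}{\rho}V_a\Pi=0$ for every unit vector $a\in A$.
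Since $\rho\ne0$ on a dense set, $V_a\Pi=0$ for all $a\in A$.

The compression of $K$ to $A$ is invertible.
So the implicit function theorem gives a small $q\in A$ with $G(\exp(V_q)\theta)\in E$, for all $\theta$ near $\theta_0$ and all $E$ close enough to $G(\theta)$.
Then $\Pi(\theta)=\Pi(\exp(V_q)\theta)=G(\exp(V_q)\theta)$, that is, $p(\theta,\Pi(\theta))=q\in A$.
\end{proof}

\section{The Hamilton--Jacobi System of a Coherent Model}\label{sec:HJ}
In this section the model is coherent.
The fields $V_a$ act on functions of $(\theta,w)$ with $w$ held fixed.
We refer to the set $\{w=G(\theta)\}$ as the graph.

\subsection{The Multiplier}
\begin{lemma}\label{lem:mult}
There is a smooth positive function $\kappa$ on $U\times\cW$, equal to $1$ on the graph, such that $\xi:=p/\kappa$ satisfies
\begin{equation}\label{eq:xi}
 V_a\xi=-a+\beta(a)\,\xi\qquad(a\in\R^d),
\end{equation}
where $\beta(a)$ is smooth on $U\times\cW$ and linear in $a$.
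\end{lemma}

\begin{proof}
Fix $(\theta,w)$ off the graph with $|w-G(\theta)|<\varepsilon$, and a plane $A\subset\R^d$ containing $p=p(\theta,w)$.
Take elementary data with row space $A$ and $w\in E$.
By Eq.~\eqref{eq:hit}, the flow $\theta(t)$ from $\theta$ has limit $w$.
The flow from $\theta(t)$ has the same limit, and so coherence at $\theta(t)$ gives $p(\theta(t),w)\in A$ for small $t\ge0$.
Thus $V_up\in A$ for all vectors $u$ in Eq.~\eqref{eq:two}.
These vectors span $A$, because $\ip{p}{\rho}=\ip{p}{w-G(\theta)}>0$.

Therefore, the linear map $\Lambda:a\mapsto V_ap$ preserves every plane containing $p$.
Since $d\ge3$, it preserves $\R p$ and acts as a scalar on $\R^d/\R p$.
Hence, off the graph,
\[
 \Lambda a=-\kappa a+\ip{\gamma}{a}p
\]
for some $\kappa\in\R$ and $\gamma\in\R^d$.
For $i\ne j$, the smooth function $\Lambda_{ij}$ equals $p_i\gamma_j$ off the graph, and so it vanishes on the regular hypersurface $\{p_i=0\}$.
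It follows that $\gamma_j=\Lambda_{ij}/p_i$ and $\kappa=p_i\gamma_i-\Lambda_{ii}$ extend smoothly to $U\times\cW$.

Differentiating $p(\theta,G(\theta))=0$ along $V_a$ gives $\Lambda=-I$ on the graph.
So $\kappa=1$ there, and $\kappa>0$ after shrinking.
Then Eq.~\eqref{eq:xi} holds with $\beta(a)=\ip{\gamma}{a}-V_a\log\kappa$.
\end{proof}

\subsection{Exactness}
\begin{proposition}\label{prop:HJ}
After shrinking, there exist a smooth function $D$ on $U\times\cW$ and $r_0>0$ with the following properties.
\begin{enumerate}[\rm(i)]
\item We have $\nabla_wD=\xi$ and $\nabla_w^2D>0$. On the graph, $D=0$ and $\nabla_w^2D=K^{-1}$.
\item For $(\theta,r)\in N:=U\times(0,r_0)$, the level set $\Sigma(\theta,r):=\{w\in\cW\mid D(\theta,w)=r\}$ is a smooth compact convex hypersurface.
\item There are $b_1,\dots,b_d\in C^\infty(N)$ such that, wherever $0<D<r_0$,
\begin{equation}\label{eq:HJ}
 V_iD=b_i(\theta,D)-w_i,\qquad \beta(e_i)=\partial_rb_i(\theta,D).
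\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the forms $\alpha_a:=\ip{a}{dw}$, $\omega:=\ip{\xi}{dw}$, and $\Omega:=d\omega$, where $d$ acts on $w$ only.
Eq.~\eqref{eq:xi} gives
\begin{equation}\label{eq:forms}
 V_a\omega=-\alpha_a+\beta(a)\,\omega,\qquad V_a\Omega=d(\beta(a))\wedge\omega+\beta(a)\,\Omega .
\end{equation}
On the graph, $\partial_w\xi=K^{-1}$ is symmetric, and so $\Omega=0$ there.

Fix $(\theta,w)$, and set $q:=p(\theta,w)$ and $\theta_t:=\exp(V_{tq})\theta$ for $0\le t\le1$.
Then $p(\theta_t,w)=(1-t)q$, so $\omega$ at $(\theta_t,w)$ is a multiple of $\alpha_q$.
By Eq.~\eqref{eq:forms}, the three-form $\Theta(t):=\alpha_q\wedge\Omega(\theta_t,w)$ satisfies $\dot\Theta=\beta(q)\Theta$.
Since $(\theta_1,w)$ lies on the graph, $\Theta(1)=0$, and hence $\Theta(0)=0$.
Thus $\omega\wedge\Omega=0$ identically.
Applying $V_a$ to this identity, we find $\alpha_a\wedge\Omega=0$ for every $a$.
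As $d\ge3$, this forces $\Omega=0$.

Let $D(\theta,\cdot)$ be the primitive of $\omega$ that vanishes at $G(\theta)$.
Then (i) and (ii) hold after shrinking.
Finally,
\[
 \nabla_w(V_iD+w_i)=V_i\xi+e_i=\beta(e_i)\nabla_wD .
\]
So $V_iD+w_i$ is constant on each connected level set $\Sigma(\theta,r)$.
Its value there defines $b_i(\theta,r)$, which is smooth because $(\theta,w)\mapsto(\theta,D)$ is a submersion off the graph.
The second identity in Eq.~\eqref{eq:HJ} follows from the same display.
\end{proof}

\section{Rigidity in Finite Dimensions}\label{sec:rigidity}
Eq.~\eqref{eq:HJ} says that training changes the function $D(\theta,\cdot)$ in two ways: it adds linear functions, and it relabels the level sets.
For a time-warped mirror flow the relabeling is affine.
We now show that a finite-dimensional family of functions allows nothing else.

\begin{proposition}[Rigidity]\label{prop:rigid}
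The functions $b_i$ in Eq.~\eqref{eq:HJ} satisfy $\partial_r^2b_i=0$.
\end{proposition}

\subsection{Darboux Polynomials}
Define vector fields on $N\times\R^d$ by
\[
 Y_i:=V_i+(b_i(\theta,r)-w_i)\,\partial_r .
\]
By Eq.~\eqref{eq:HJ}, they are tangent to the hypersurface $\Gamma:=\{D(\theta,w)=r\}$, whereas $\partial_r$ is transverse to it.
For open $N'\subset N$, they act as derivations of the ring $C^\infty(N')[w]$ of polynomials in $w$.
We write $P_k$ for the homogeneous part of degree $k$ of such a polynomial $P$.
One lemma is needed before the proof.

\begin{lemma}\label{lem:Darboux}
Suppose that $P\in C^\infty(N')[w]$ is not identically zero over any nonempty open subset of $N'$, and that $Y_iP=c_iP$ with $c_i\in C^\infty(N')$ for all $i$.
Then $\partial_rc_i=0$.
\end{lemma}

\begin{proof}
By continuity, it suffices to work on an open set where $P$ has constant degree $k$.
The terms of degree $k+1$ in $Y_iP=c_iP$ give $\partial_rP_k=0$.
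The terms of degree $k$ then give $V_iP_k-w_i\partial_rP_{k-1}=c_iP_k$.
Applying $\partial_r$, which commutes with $V_i$, we get
\[
 -w_i\,\partial_r^2P_{k-1}=(\partial_rc_i)P_k .
\]
Hence $(w_j\partial_rc_i-w_i\partial_rc_j)P_k=0$ for $i\ne j$, and so $\partial_rc_i=0$.
\end{proof}

\subsection{Algebraic and Nonalgebraic Level Sets}
\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Let $\mathcal I_k(\theta,r)$ be the space of polynomials of degree at most $k$ that vanish on $\Sigma(\theta,r)$.
It is the kernel of the Gram matrix of the monomials in $L^2(\Sigma(\theta,r))$, and this matrix is smooth in $(\theta,r)$.
In particular, $Z_k:=\{\mathcal I_k\ne0\}$ is closed in $N$.
It suffices to find a point where $\partial_r^2b=0$ in any given nonempty open set $N'\subset N$, so we may shrink $N'$ freely.

\smallskip
{\em Case 1: some $Z_k$ has an interior point in $N'$.}
Let $m\ge1$ be the least such $k$.
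After shrinking, $\mathcal I_{m-1}=0$ and $\mathcal I_m$ has constant positive dimension on $N'$.
So, after shrinking again, there is $Q\in C^\infty(N')[w]$ of degree $m$ that vanishes on $\Gamma$ and in which some monomial of degree $m$ has coefficient $1$.

At each $(\theta,r)$, the polynomial $Q$ divides every polynomial $P$ that vanishes on $\Sigma=\Sigma(\theta,r)$.
To see this, let $F$ be their greatest common divisor.
The common zeros of the coprime polynomials $P/F$ and $Q/F$ form a set of dimension at most $d-2$.
So $F$ vanishes on a dense subset of $\Sigma$, and hence on $\Sigma$.
Since $\mathcal I_{m-1}=0$, it is a constant multiple of $Q$.

Now $Y_iQ$ vanishes on $\Gamma$ and has degree at most $m+1$.
Thus $Y_iQ=\ell_iQ$ with $\ell_i$ of degree at most one.
The coefficients of $\ell_i$ are smooth, since multiplication by $Q$ is injective.
Let $\lambda_i$ be the linear part of $\ell_i$.
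The terms of degree $m+1$ give $-w_i\partial_rQ_m=\lambda_iQ_m$, and so $w_j\lambda_i=w_i\lambda_j$.
It follows that $\lambda_i=-\sigma w_i$ and $\partial_rQ_m=\sigma Q_m$ for a function $\sigma$ on $N'$.
Our normalization forces $\sigma=0$.
So $\ell_i\in C^\infty(N')$, and Lemma~\ref{lem:Darboux} gives $\partial_r\ell_i=0$.

Differentiating $Y_iQ=\ell_iQ$ in $r$, we obtain
\[
 Y_i(\partial_rQ)=(\ell_i-\partial_rb_i)\,\partial_rQ .
\]
The polynomial $\partial_rQ$ is not identically zero over any open set, for otherwise one nonzero polynomial would vanish on all level sets $\Sigma(\theta,r)$ with $r$ in an interval.
Lemma~\ref{lem:Darboux} now gives $\partial_r(\ell_i-\partial_rb_i)=0$, that is, $\partial_r^2b_i=0$.

\smallskip
{\em Case 2: every $Z_k$ is nowhere dense in $N'$.}
Then, over any open subset of $N'$, a polynomial that vanishes on $\Gamma$ is zero.
Each iterated bracket of the $Y_i$ has the form
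\[
 Y_I=V_I+h_I\,\partial_r,\qquad h_I\in C^\infty(N')[w],
\]
where $V_I$ is the same bracket of the $V_i$.
Take $N'=U'\times J$ with $J$ an interval.
Since $M$ is finite dimensional, the span of all the $V_I$ has maximal dimension at some point of $U'$.
Shrinking $U'$ about this point, we find a frame $V_{I_1},\dots,V_{I_l}$ of the span, so that $V_I=\sum_jc_I^j(\theta)V_{I_j}$ with smooth coefficients for all $I$.
The field $Y_I-\sum_jc_I^jY_{I_j}$ is a multiple of $\partial_r$ and is tangent to $\Gamma$.
Its coefficient therefore vanishes on $\Gamma$, and so
\begin{equation}\label{eq:finite}
 h_I=\sum_{j=1}^lc_I^j(\theta)\,h_{I_j}\qquad\text{for every }I .
\end{equation}
In particular, the degrees of the $h_I$ in $w$ are bounded.

For $i\ne1$, write $(\operatorname{ad}Y_1)^kY_i=V^{(k)}+h^{(k)}\partial_r$.
Then $h^{(0)}=b_i-w_i$ and
\[
 h^{(k+1)}=V_1h^{(k)}+(b_1-w_1)\partial_rh^{(k)}-V^{(k)}b_1-h^{(k)}\partial_rb_1 .
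\]
By induction, for $k\ge1$ the polynomial $h^{(k)}$ has degree at most $k$, and its part of degree $k$ is
\[
 (-w_1)^{k-1}\bigl(w_i\,\partial_r^kb_1-w_1\,\partial_r^kb_i\bigr).
\]
This must vanish for large $k$.
So $b=(b_1,\dots,b_d)$ is a polynomial in $r$ on $N'$.

Suppose that its degree is $m\ge2$, with leading coefficient $q(\theta)\not\equiv0$.
Give $r$ weight $1$, each $w_i$ weight $m$, and functions of $\theta$ weight $0$.
The coefficient of $\partial_r$ in $[Y_I,Y_{I'}]$ is
\[
 V_Ih_{I'}-V_{I'}h_I+h_I\partial_rh_{I'}-h_{I'}\partial_rh_I .
\]
By induction, if $I$ has length $k$, then $h_I$ has weight at most $k(m-1)+1$.
Because $m\ge2$, the first two terms never contribute to this top weight.
Hence the part of $h_I$ of weight $k(m-1)+1$ is the coefficient of the same bracket of the fields
\[
 L_i:=(q_i(\theta)r^m-w_i)\,\partial_r ,
\]
in which $\theta$ and $w$ are parameters.
By Eq.~\eqref{eq:finite}, the weights of the $h_I$ are bounded.
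So the $L_i$ generate a nilpotent Lie algebra for every $\theta\in U'$ and $w\in\R^d$.

However, if $q(\theta)$ and $w$ are linearly independent, then the span of the $L_i$ contains $\partial_r$ and $r^m\partial_r$.
The algebra then contains $(\operatorname{ad}\partial_r)^{m-1}(r^m\partial_r)=m!\,r\partial_r$, and $[\partial_r,r\partial_r]=\partial_r$ contradicts nilpotency.
Thus $b$ has degree at most one in $r$.
\end{proof}

\subsection{Recovering the Mirror Potential}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (a) or (b).
By Propositions~\ref{prop:coh}, \ref{prop:HJ}, and \ref{prop:rigid}, the function $\beta(a)$ is independent of $w$ where $0<D<r_0$.
By continuity, this holds on a smaller product $U\times\cW$.
Differentiating Eq.~\eqref{eq:xi} in $w$ gives $V_a\nabla_w^2D=\beta(a)\nabla_w^2D$.
So, along a training path in $U$ that starts at $\theta$,
\[
 \nabla_w^2D(\theta,w)=f(t)\,\nabla_w^2D(\theta(t),w),\qquad f(t):=\exp\Bigl(-\int_0^t\beta(u)\,dt'\Bigr),
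\]
for all $w\in\cW$.
Set $\varphi:=D(\theta,\cdot)$ and evaluate at $w=G(\theta(t))$.
By Proposition~\ref{prop:HJ}(i), the result is Eq.~\eqref{eq:conf}.
This proves (c).

The converse is the argument of \cite{GuLeSoSr2018a,Az2021}.
Assume (c), and consider any data for which the flow stays in $U$ and $w_\infty\in E\cap\cW$.
Since $\frac{d}{dt}\nabla\varphi(G)=fu\in A$, we have $\nabla\varphi(w_\infty)-\nabla\varphi(G(\theta))\in A$.
So $w_\infty$ is the unique minimizer on $E\cap\cW$ of the strictly convex function \eqref{eq:Bregman}.
Together with Lemma~\ref{lem:conv}, this gives (a) and (b).
\end{proof}

\begin{remark}
The last paragraph applies to any training path in $U$ with $u(t)\in A$ whose predictor converges to a point of $E\cap\cW$.
So the condition (b) on two samples implies that, for any number of samples, such limits do not depend on the weights of the samples, on their order of presentation, or on the loss.
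\end{remark}

\section{Analytic Models}\label{sec:analytic}
\subsection{The Dichotomy}
\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
The alternatives exclude each other by Theorem~\ref{thm:main}.
Let $Z$ be the set of points that are $\varepsilon$-coherent for some $\varepsilon>0$.
For elementary $X$, let $g_X(\theta,e)$ be the component orthogonal to $A$ of
\[
 p\bigl(\theta,\,w_\infty(\theta;X,XG(\theta)+e)\bigr).
\]
By Lemma~\ref{lem:conv}, these functions are analytic on a common set $U\times\{|e|<\varepsilon_0\}$ with $U$ connected.
By the identity theorem in $e$, the set $Z\cap U$ is the common zero set of the functions $g_X(\cdot,e)$.
So it is either all of $U$ or a relatively closed set of measure zero.
As $M$ is connected, either $Z=M$ or $Z$ is closed and has measure zero.
If $Z=M$, then all $g_X$ vanish and the model is coherent, so Sections~\ref{sec:HJ} and \ref{sec:rigidity} give (i).

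It remains to consider a regularizer $R$ at a point $\theta\notin Z$.
We use the notation of Lemma~\ref{lem:half}.
By analyticity, there are $X$, $e$, and $t_0>0$ such that $g_X(\theta,te)\ne0$ for $0<t<t_0$.
Let $z_t$ be the corresponding limit $w_\infty$.
Then $z_t\ne0$ and $z_t\to0$ as $t\to0$, so we may assume that $z_t\in B_\delta$.

Fix $t$, and choose a small $v\in A^\perp$ with $z_t+v\in B_\delta$ and $\ip{p(z_t+v)}{v}<0$.
For all $s$ and $s'$ near $t$, the minimizing property and Lemma~\ref{lem:half} give
\[
 R(z_s)\le R(z_s+v)\le R(z_{s'}).
\]
Thus $R(z_t)$ is locally constant in $t$, and hence equal to a constant $R_*$.

Now measure lengths $\|\cdot\|$ and angles with the inner product defined by $K(\theta)^{-1}$.
If $0<3\|z\|\le\|z'\|$ and the angle between $z$ and $z'$ is at most $\pi/3$, then Eq.~\eqref{eq:p} gives
\[
 \ip{p(z)}{z'-z}\ge\tfrac16\|z\|\|z'\|-O(\|z\|^2\|z'\|)>0
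\]
for small $z'$, and so $R(z)\le R(z')$.
Three such steps connect any two directions.
Hence $R(z)\le R(z')$ whenever $0<27\|z\|\le\|z'\|$ and $z'$ is small.
For every sufficiently small $w\ne0$, we thus have $R(z_s)\le R(w)\le R(z_t)$ with suitable $s$ and $t$, and so $R(w)=R_*$.
\end{proof}

\subsection{A Finite Test}
Define
\[
 T(a,b):=[V_a,V_b]G=(V_aK)b-(V_bK)a,\qquad
 \eta(a):=\frac{\operatorname{tr}\bigl(K^{-1}T(a,\cdot)\bigr)}{d-1},
\]
and consider the fields $\hat V_a:=e^{-s}(V_a+\eta(a)\partial_s)$ on $M\times\R$.

\begin{proposition}\label{prop:test}
Every time-warped mirror flow satisfies $T(a,b)=\eta(a)Kb-\eta(b)Ka$, and in particular
\begin{equation}\label{eq:first}
 T(a,b)\wedge Ka\wedge Kb=0\qquad(a,b\in\R^d).
\end{equation}
An analytic model of dimension $n$ is a time-warped mirror flow if and only if all iterated brackets of $\hat V_1,\dots,\hat V_d$ of lengths $2,\dots,n$ annihilate $G$.
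\end{proposition}

\begin{proof}
Suppose that Eq.~\eqref{eq:conf} holds, and set $H:=\nabla^2\varphi$ and $F:=\operatorname{tr}(H(G)K)/d$.
A training path may be continued with any constant $u=a$.
So, at each of its points, we may differentiate $K=FH(G)^{-1}$ along $V_a$:
\[
 V_aK=(V_a\log F)K-F^{-1}K(\partial_{Ka}H)K .
\]
The last term, applied to $b$, is symmetric in $a$ and $b$.
This gives the formula for $T$, with $\eta(a)=V_a\log F$ at these points.
In particular, $\dot f=\eta(u)f$.

Fix $(\theta,s)$, and scale $\varphi$ so that $f(0)=e^s$.
Along successive flows of the fields $\hat V_a$ from this point, $f=e^s$ persists, and $\nabla\varphi(G)$ moves with velocity $a$.
The final value of $G$ is thus independent of the order of the flows.
So $\hat V_{a_1}\cdots\hat V_{a_k}G$ is symmetric in $a_1,\dots,a_k$, and all brackets of length at least two annihilate $G$.

Conversely, assume the bracket condition.
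Let $\Delta_k$ be the span of the brackets of lengths $2,\dots,k$, with $\Delta_1=0$.
For $k\le n$ it lies in $\ker dG$, which has dimension $n+1-d\le n-2$.
On the dense open set where $\Delta_1,\dots,\Delta_n$ have locally constant ranks, we therefore have locally $\Delta_k=\Delta_{k+1}$ for some $k<n$.
Then $[\hat V_i,\Delta_k]\subset\Delta_k$, so $\Delta_k$ contains all longer brackets.
By continuity, every bracket $S$ of length at least two annihilates $G$ everywhere.
By induction using $S\hat V_i=\hat V_iS+[S,\hat V_i]$, it also annihilates all iterated $\hat V$-derivatives of $G$.
Hence $\hat V_{a_1}\cdots\hat V_{a_k}G$ is symmetric.

Fix $x=(\theta,0)$, and set $\Phi(z):=G(\exp(\hat V_z)x)$ for $z$ in a small ball of $\R^d$.
This is a diffeomorphism onto a neighborhood of a closed ball $\overline\cW$, which may be chosen locally uniformly in $\theta$.
By the symmetry, the analytic function $G-\Phi(z)$ and all its iterated derivatives along the fields $\hat V_a+\ip{a}{\partial_z}$ vanish at $(x,0)$.
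By analyticity, this property is preserved by the flows of these fields.
So
\[
 G=\Phi(z),\qquad e^{-s}K=\partial_z\Phi(z)
\]
along all concatenations of these flows, as long as $z$ stays in its ball, which it does while $G\in\cW$.
In particular, $\partial_z\Phi$ is symmetric and positive definite, so $\Phi^{-1}=\nabla\varphi$ on $\cW$ for some $\varphi$.
This gives Eq.~\eqref{eq:conf} with $f=e^s$ for piecewise constant $u$, and the general case follows by approximation.
\end{proof}

\begin{remark}
For a polynomial map $G$ on Euclidean space, the test is a finite list of polynomial identities.
When $\eta=0$, it concerns the brackets of the $V_i$ themselves, and $f$ is constant.
Thus the necessary condition for a mirror flow found by Li et al.~\cite[Theorem~4.10]{LiWaLeAr2022} is also locally sufficient for analytic models.
\end{remark}

\section{Examples}\label{sec:examples}
The networks below have the Euclidean metric on their weights.
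For them, Eq.~\eqref{eq:first} is a polynomial identity.
If it fails at one point, then it fails on a dense set, and Theorem~\ref{thm:dichotomy}(ii) holds on every component of the set where $G$ is a submersion.

\begin{example}[Fully connected linear networks]\label{ex:fc}
Consider a network of depth $L\ge2$ with scalar output and first layer $W\in\R^{m\times d}$, so that
\[
 w=W^Th,\qquad h=W_2^T\cdots W_L^T\in\R^m\setminus\{0\}.
\]
We claim that {\em it is a time-warped mirror flow if $m=1$, and that Theorem~\ref{thm:dichotomy}(ii) holds if $m\ge2$}, whatever the other widths are.

Let $\vartheta=(W_2,\dots,W_L)$, $P:=\partial_\vartheta h\,(\partial_\vartheta h)^T$, and $g:=W^TPh$.
Then $V_aW=ha^T$ and $V_ah=PWa$, which gives
\[
 K=|h|^2I+W^TPW,\qquad
 T(a,b)=\ip{g}{a}b-\ip{g}{b}a+W^T\bigl((V_aP)Wb-(V_bP)Wa\bigr).
\]

Suppose that $m\ge2$.
Let $We_1=e_1$, $We_2=e_2$, and $We_j=0$ for $j\ge3$.
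Choose the later layers so that $k:=W_3^T\cdots W_L^T$ is a unit vector ($k=1$ if $L=2$), and let $W_2=t\,ke_1^T$.
Then $h=te_1$ and $P=I+O(t^2)$.
For $a=e_1$ and $b=e_2+e_3$, we have $Ka=e_1+O(t^2)$ and $Kb=e_2+O(t^2)$, whereas the third component of $T(a,b)$ is $t+O(t^3)$.
So Eq.~\eqref{eq:first} fails for small $t\ne0$.

Suppose that $m=1$, and write $w=hv$.
Changing both signs if necessary, assume that $h>0$.
Along a training path, $\varrho:=|v|^2/2$ satisfies $\dot\varrho=h\ip{v}{u}$, and so $\dot\vartheta=\dot\varrho\,\nabla h/h$.
Hence $\vartheta$ stays on one integral curve of $\nabla h/h$, and $h=H(\varrho)$ for a function $H$ with $H'=P/h$ that depends only on the initialization.
Thus $w=H(|v|^2/2)\,v$ is the gradient of a function of $v$ whose Hessian is $K/h$.
Its Legendre transform $\varphi$ satisfies Eq.~\eqref{eq:conf} with $f=h$.
For $L=2$, this is the single neuron of \cite{Az2021,Ku2024}.
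\end{example}

\begin{example}[Special initializations of two-layer networks]
Let $L=2$, and let $M$ be a submanifold of $\{w\ne0\}$ tangent to all $V_a$, as in Remark~\ref{rem:sub}.
Then {\em $M$ is a time-warped mirror flow if and only if each of its points satisfies}
\begin{equation}\label{eq:iso}
 W^TW=\lambda I+\frac{ww^T}{|h|^2+\lambda}\qquad\text{for some }\lambda\ge0 .
\end{equation}
The strictly balanced initializations of \cite{Az2021} have $\lambda=0$; for isotropic initializations, see \cite{Ku2024}.

Here $T(a,b)=\ip{w}{a}b-\ip{w}{b}a$.
For $b\perp w$, Proposition~\ref{prop:test} requires $K^{-1}b\in\operatorname{span}(a,b)$ whenever $\ip{w}{a}\ne0$.
So $K$ is scalar on $w^\perp$, and $W^TW=\lambda I+\mu ww^T$ with smooth functions $\lambda\ge0$ and $\mu$.
Apply $V_a$ with $a\perp w$, and use $V_a(W^TW)=aw^T+wa^T$ and $V_aw=(|h|^2+\lambda)a$.
This gives $\mu(|h|^2+\lambda)=1$, which is Eq.~\eqref{eq:iso}.

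Conversely, for constant $\lambda$, the quantities $S:=W^TW-\lambda I$ and $\tau:=|h|^2+\lambda$ satisfy
\[
 \dot S=uw^T+wu^T,\qquad \dot w=(S+\tau I)u,\qquad \dot\tau=2\ip{w}{u},\qquad K=S+\tau I .
\]
The quantities $(vv^T,\sigma v,\sigma^2)$ of a single neuron $w=\sigma v$ obey the same system, and Eq.~\eqref{eq:iso} says that the initial values agree for $\sigma=\sqrt\tau$ and $v=w/\sigma$.
So the claim follows from Example~\ref{ex:fc}.
\end{example}

\begin{example}[Convolutional networks]
Let $w=x_1*\dots*x_L$ be a circular convolution of $L\ge2$ filters in $\R^d$.
In an orthonormal Fourier basis, the model is an orthogonal product of smaller models.
The frequency $0$ gives a one-dimensional factor, spanned by a unit vector $e$.
The frequencies $\pm1$ give a factor $\zeta=c\,z_1\cdots z_L$ with $z_l\in\mathbb C$ and a constant $c>0$.
On this factor,
\[
 K=kI,\qquad k=c^2\sum_l\prod_{j\ne l}|z_j|^2,\qquad V_a|z_l|^2=2\ip{a}{\zeta}.
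\]
So $V_ak=\nu\ip{a}{\zeta}$, with $\nu>0$ when $\zeta\ne0$.
For $a=i\zeta+e$ and $b=\zeta$, we find that $T(a,b)=-\nu|\zeta|^2i\zeta$ is linearly independent of $Ka$ and $Kb$.
Hence Theorem~\ref{thm:dichotomy}(ii) holds.
In contrast, regularizers for these networks are known in classification~\cite{GuLeSoSr2018b}, and in regression with even data and special initializations~\cite{YuKrMo2021}.
\end{example}

\begin{example}[The exceptional set and the plane]
Let $G=\mathrm{id}$ on $\R^d$ and $K=I+w_1^2\,ww^T$.
Modulo $Ka$ and $Kb$, we have
\[
 T(a,b)\equiv\bigl(\ip{w}{b}V_a(w_1^2)-\ip{w}{a}V_b(w_1^2)\bigr)w,
\]
so Eq.~\eqref{eq:first} fails.
Nevertheless, the flow from $w=0$ stays in $A$, and so $|w|^2$ is a regularizer at $0$.
The null set in Theorem~\ref{thm:dichotomy}(ii) can therefore be nonempty.

For $d=2$, condition (b) always holds, because $E$ is a point.
But no positive multiple $f\operatorname{diag}(1,e^{w_1w_2})$ is a Hessian, since this would require $\partial_2f=0$ and $\partial_1\log f=-w_2$.
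So Theorem~\ref{thm:main} needs $d\ge3$.
\end{example}

\begin{example}[Infinitely many parameters]
Consider the holomorphic functions on the unit ball of $\mathbb C^d$ that are real at real points and lie in the Sobolev space of order $d+1$.
They form a real Hilbert space that is closed under multiplication.
Let $M$ be a small neighborhood of $\frac12\sum w_i^2$ in it, let $G(R)$ be the critical point of $R\in M$ near $0$, and set
\[
 V_a(R):=a_1R^2-\ip{a}{\cdot\,}.
\]
Then $V_aG=Ka$ with $K=\nabla^2R(G(R))^{-1}$.
So $V_a=\operatorname{grad}\ip{a}{G}$ for any metric in which the $V_i$ are orthogonal to $\ker dG$ and have Gram matrix $K$.
Along a training path,
\begin{equation}\label{eq:inf}
 \partial_t\nabla R(w)=-u+2u_1R(w)\nabla R(w).
\end{equation}
If $u\in A$, then the condition $\nabla R(w)\in A$ is preserved, so the minimizer of $R$ on $E$ near $0$ does not move.
Hence $R$ itself is a regularizer at $R$, and (a) and (b) hold.

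Suppose that (c) held.
Then $\zeta:=(\nabla\varphi(w)-\nabla\varphi(G))/f$ would satisfy $\dot\zeta=-u-(\dot f/f)\zeta$.
Both $\zeta$ and $\nabla R(w)$ are parallel to $p(R,w)$, as one sees by following $V_{p(R,w)}$.
Take $u=e_1$ and $w$ such that $\zeta$ is not parallel to $e_1$.
Comparison with Eq.~\eqref{eq:inf} gives first $\zeta=\nabla R(w)$, and then $2R(w)=-\dot f/f$.
This is impossible, since $R$ is not constant.
So Theorem~\ref{thm:main} fails in infinite dimensions.
\end{example}

\section{Conclusion and Future Work}
For linear predictors with at least three features and finitely many parameters, time-warped mirror flows are the only models that have local implicit regularizers at all initializations.
For a connected analytic model, this gives the following procedure:
\begin{enumerate}[1.]
\item Compute $K$, $T$, and $\eta$, and apply the test of Proposition~\ref{prop:test}.
\item If the test succeeds, obtain $\varphi$ from $\nabla\varphi=\Phi^{-1}$ and use the regularizer \eqref{eq:Bregman}.
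\item If it fails, conclude that almost no initialization has a nontrivial regularizer.
\end{enumerate}

We leave the following questions open:
\begin{itemize}
\item {\em Global regularizers}: Our potentials are local. For data far from the initialization, one must also control the convergence of the flow and the continuation of $\varphi$; sufficient conditions for convergence are given in \cite{Ve2026}.
\item {\em Exceptional initializations}: We have not classified the regularizers that exist only on the null set in Theorem~\ref{thm:dichotomy}(ii).
\item {\em Nonlinear predictors}: When the output is nonlinear in the input, the gradients of single samples need not form a linear space, and Lemma~\ref{lem:mult} does not apply.
\end{itemize}

\appendix
\section{Local Convergence of the Gradient Flow}\label{app}
\begin{proof}[Proof of Lemma~\ref{lem:conv}]
We work in a chart about $\theta_0$ and with $X$ near a fixed $X_0$.
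Let $2\mu>0$ be the least eigenvalue of $S_0:=X_0K(\theta_0)X_0^T$.
The flow from $\theta^0$ and its residual $e=y-XG(\theta)$, with initial value $e^0$, are characterized by
\begin{align*}
 \theta(t)&=\theta^0+\int_0^tV_{X^Te(s)}(\theta(s))\,ds,\\
 e(t)&=\exp(-tS_0)e^0+\int_0^t\exp(-(t-s)S_0)\bigl(S_0-XK(\theta(s))X^T\bigr)e(s)\,ds .
\end{align*}
Consider these equations in the Banach space of continuous pairs on $[0,\infty)$ with finite norm $\sup|\theta(t)|+\sup\exp(\mu t)|e(t)|$.
For $(\theta^0,X,e^0)=(\theta_0,X_0,0)$, they have the constant solution $(\theta_0,0)$.
Near it, the right-hand sides are smooth in all their arguments, and analytic if the model is.
The linearization of the equations in the unknowns is
\[
 (\delta\theta,\delta e)\mapsto\Bigl(\delta\theta-\int_0^{\,\cdot}V_{X_0^T\delta e(s)}(\theta_0)\,ds,\ \delta e\Bigr),
\]
which is invertible.
The implicit function theorem gives a solution near $(\theta_0,0)$ that depends smoothly, or analytically, on $(\theta^0,X,e^0)$.
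Since $e\equiv0$ when $e^0=0$, we have $|e(t)|=O(|e^0|\exp(-\mu t))$.
The limit $\theta^0+\int_0^\infty V_{X^Te}(\theta)\,ds$ therefore exists, lies in $G^{-1}(E)$, and has the same regularity.
Finally, $|e^0|$ is comparable to $\operatorname{dist}(G(\theta^0),E)$, and compactness makes all estimates uniform in $X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AmWa2020}
E.~Amid and M.~K. Warmuth.
Reparameterizing mirror descent as gradient descent.
\emph{NeurIPS}, 2020.

\bibitem{AyAm2015}
N.~Ay and S.~Amari.
A novel approach to canonical divergences within information geometry.
\emph{Entropy}, 17:8111--8129, 2015.

\bibitem{Az2021}
S.~Azulay, E.~Moroshko, M.~S. Nacson, B.~Woodworth, N.~Srebro, A.~Globerson, and D.~Soudry.
On the implicit bias of initialization shape: Beyond infinitesimal mirror descent.
\emph{ICML}, 2021. arXiv:2102.09769.

\bibitem{Ch2008}
S.~A. Chaplygin.
On the theory of motion of nonholonomic systems. The reducing-multiplier theorem.
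\emph{Regular and Chaotic Dynamics}, 13:369--376, 2008. (Translation of the 1911 original.)

\bibitem{Cs1991}
I.~Csisz\'ar.
Why least squares and maximum entropy? An axiomatic approach to inference for linear inverse problems.
\emph{Annals of Statistics}, 19:2032--2066, 1991.

\bibitem{GuLeSoSr2018a}
S.~Gunasekar, J.~Lee, D.~Soudry, and N.~Srebro.
Characterizing implicit bias in terms of optimization geometry.
\emph{ICML}, 2018.

\bibitem{GuLeSoSr2018b}
S.~Gunasekar, J.~Lee, D.~Soudry, and N.~Srebro.
Implicit bias of gradient descent on linear convolutional networks.
\emph{NeurIPS}, 2018. arXiv:1806.00468.

\bibitem{GuWoSr2021}
S.~Gunasekar, B.~Woodworth, and N.~Srebro.
Mirrorless mirror descent: A natural derivation of mirror descent.
\emph{AISTATS}, 2021. arXiv:2004.01025.

\bibitem{HeKo2000}
M.~Henmi and R.~Kobayashi.
Hooke's law in statistical manifolds and divergences.
\emph{Nagoya Mathematical Journal}, 159:1--24, 2000.

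\bibitem{Ho1950}
H.~S. Houthakker.
Revealed preference and the utility function.
\emph{Economica}, 17:159--174, 1950.

\bibitem{Ku2024}
D.~Kunin, A.~Ravent\'os, C.~Domin\'e, F.~Chen, D.~Klindt, A.~Saxe, and S.~Ganguli.
Get rich quick: Exact solutions reveal how unbalanced initializations promote rapid feature learning.
\emph{NeurIPS}, 2024. arXiv:2406.06158.

\bibitem{LiWaLeAr2022}
Z.~Li, T.~Wang, J.~D. Lee, and S.~Arora.
Implicit bias of gradient descent on reparametrized models: On equivalence to mirror descent.
\emph{NeurIPS}, 2022. arXiv:2207.04036.

\bibitem{MaPeGr2025}
S.~Marcotte, G.~Peyr\'e, and R.~Gribonval.
Intrinsic training dynamics of deep neural networks.
arXiv:2508.07370, 2025.

\bibitem{OhFeBlZe2011}
T.~Ohsawa, O.~E. Fernandez, A.~M. Bloch, and D.~V. Zenkov.
Nonholonomic Hamilton--Jacobi theory via Chaplygin Hamiltonization.
arXiv:1102.4361, 2011.

\bibitem{RaCo2020}
N.~Razin and N.~Cohen.
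Implicit regularization in deep learning may not be explainable by norms.
\emph{NeurIPS}, 2020. arXiv:2005.06398.

\bibitem{Ta2026}
S.~Tao.
When parameter gradient flows close in representation space.
arXiv:2610.27474, 2026.

\bibitem{VaSh2021}
G.~Vardi and O.~Shamir.
Implicit regularization in ReLU networks with the square loss.
\emph{COLT}, 2021. arXiv:2012.05156.

\bibitem{Ve2026}
C.~Vega, C.~Molinari, L.~Rosasco, and S.~Villa.
Optimization by reparametrization: Time-warped mirror flows with singular geometry.
arXiv:2610.07040, 2026.

\bibitem{Wo2020}
B.~Woodworth, S.~Gunasekar, J.~D. Lee, E.~Moroshko, P.~Savarese, I.~Golan, D.~Soudry, and N.~Srebro.
Kernel and rich regimes in overparametrized models.
\emph{COLT}, 2020.

\bibitem{YuKrMo2021}
C.~Yun, S.~Krishnan, and H.~Mobahi.
A unifying view on implicit bias in training linear neural networks.
\emph{ICLR}, 2021. arXiv:2010.02501.

\bibitem{Zh2022}
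L.~Zhang, Z.-Q.~J. Xu, T.~Luo, and Y.~Zhang.
Limitation of characterizing implicit regularization by data-independent functions.
arXiv:2201.12198, 2022.

\end{thebibliography}
\end{document}
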